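\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{unnumberedquestion}{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}

\begin{document}

\title[Highly connected Ramsey theory at all cardinals]{Highly connected Ramsey theory at all cardinals and in all dimensions}
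\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 MSC.} 03E02, 03E35, 03E55.\newline
{\it Key words and phrases.} Ramsey theory, highly connected graph, Erd\H{o}s--Rado theorem, shift graph, supercompact cardinal, J\'onsson algebra.}

\begin{abstract}
The highly connected partition relation $\nu\to_{hc}(\nu)^2_\lambda$ requires that $\cf(\nu)>2^\lambda$. Relative to a proper class of supercompact cardinals, we show that this condition may be sufficient for all infinite $\nu$ and $\lambda$ at once, under GCH or with any regular-valued Easton continuum function. In the same models an analogue for $r$-uniform hypergraphs holds exactly when $\cf(\nu)>\beth_{r-1}(\lambda)$. For graphs, paths with three edges suffice; we prove in ZFC that paths with two do not.
\end{abstract}
\maketitle

The Erd\H{o}s--Rado theorem tells us exactly how large a set must be for every coloring of its $r$-element subsets by $\lambda$ colors to have a nontrivial homogeneous set. Let $\beth_0(\lambda)=\lambda$ and $\beth_{t+1}(\lambda)=2^{\beth_t(\lambda)}$. Then for infinite $\lambda$ and $1\leq r<\omega$ (see \cite{ER,EH}),
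\[\tag{$*$}\beth_{r-1}(\lambda)^+\to(\lambda^+)^r_\lambda\qquad\text{and}\qquad\beth_{r-1}(\lambda)\not\to(r+1)^r_\lambda.\]
For $r\geq 2$ the homogeneous sets in ($*$) are smaller than the set being colored. Bergfalk, Hru\v{s}\'ak and Shelah \cite{BHS} asked what happens if one insists on full size and gives up completeness instead. A graph is \emph{$\kappa$-connected} if no set of fewer than $\kappa$ vertices disconnects it, and \emph{highly connected} if this holds with $\kappa$ the number of its vertices. The relation $\nu\to_{\kappa\text{-}c}(\mu)^2_\lambda$ says that each $c:[\nu]^2\to\lambda$ is constant on the edges of some $\kappa$-connected graph with $\mu$ vertices. When $\kappa=\mu$ it is written $\nu\to_{hc}(\mu)^2_\lambda$. Following \cite{HSZ}, we write $\to_{hc,<n}$ if in addition every deletion of fewer than $\mu$ vertices leaves a graph of diameter less than $n$.

The earlier results closest to ours are these.
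\begin{enumerate}
\item The relation $\nu\to_{hc}(\nu)^2_\lambda$ fails if $\cf(\nu)\leq 2^\lambda$ \cite{BHS}. For regular $\lambda<\nu$ it also fails under $\square(\nu)$ \cite{LH}.
\item Large cardinals give the consistency of various positive instances.
\begin{enumerate}
\item The main theorem of \cite{BHS} forces $2^\mu\to_{hc}(2^\mu)^2_\lambda$, for given $\lambda<\mu=\mu^{<\mu}$, from a weakly compact cardinal. There $2^\mu$ is weakly inaccessible.
\item Hru\v{s}\'ak, Shelah and Zhang \cite{HSZ} obtained $\nu\to_{hc,<4}(\nu)^2_{\aleph_0}$ for all regular $\nu\geq\aleph_2$, using ideals with countably closed dense sets.
\item Li \cite{Li} showed that the L\'evy collapse of a weakly compact cardinal to $\theta^+$, for $\theta$ regular and uncountable, forces $\theta^+\to_{hc,<5}(\theta^+)^2_\lambda$ for all $\lambda<\theta$. From a stronger hypothesis Li obtained $\theta^+\to_{hc,<3}(\theta^+)^2_{\aleph_0}$.
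\item Eskew and Hayut \cite{EsH} obtained, from a huge cardinal, a model of GCH with ideals to which the arguments of \cite{HSZ,Li} apply at every successor of an uncountable regular cardinal.
\end{enumerate}
\item A hypergraph version of $\to_{hc}$ was first considered by Lambie-Hanson \cite{LH2}, who forced a square-bracket form of it at the continuum. The related partition hypotheses $\mathrm{PH}_n(\omega_m)$ hold for all $n<m<\omega$ in the model of \cite{EsH}.
\end{enumerate}

\begin{unnumberedquestion} Can $\cf(\nu)\leq 2^\lambda$ be the only obstruction to $\nu\to_{hc}(\nu)^2_\lambda$, for all $\nu$ and $\lambda$ simultaneously? Can all of \textnormal{($*$)} have a highly connected counterpart?
\end{unnumberedquestion}

For the second question we use the following notion. It refers to the order of the vertices, and we make no claims about the relation of \cite{LH2}. Finite sets of ordinals are identified with their increasing enumerations.

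\begin{definition}\label{def}
Let $2\leq r<\omega$, let $X$ be an infinite set of ordinals, and let $E\subseteq[X]^r$. An edge $e\in E$ \textnormal{joins} its \textnormal{lower end} $e\setminus\{\max e\}$ and its \textnormal{upper end} $e\setminus\{\min e\}$. An \textnormal{end} is a lower or upper end of some edge. The hypergraph $(X,E)$ is \textnormal{highly connected} if for every $S\subseteq X$ with $|S|<|X|$,
\begin{enumerate}
\item[(i)] each vertex of $X\setminus S$ belongs to an edge disjoint from $S$, and
\item[(ii)] any two ends disjoint from $S$ are linked by a finite sequence of ends in which consecutive terms are joined by edges disjoint from $S$.
\end{enumerate}
Write $\nu\to_{hc}(\nu)^r_\lambda$ if each $c:[\nu]^r\to\lambda$ is constant on $E$ for some highly connected $(X,E)$ with $X\in[\nu]^\nu$.
\end{definition}

For $r=2$ this is the relation of \cite{BHS}. In general it implies that what remains after deleting $S$ has no isolated vertices and is tightly connected: one passes from any edge to any other by changing one vertex at a time. Both questions have a positive answer.

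\begin{theorem}\label{main}
Suppose that there is a proper class of supercompact cardinals. Then some class forcing extension $W$ satisfies $\mathrm{ZFC}+\mathrm{GCH}$ and has the following property. Let $N$ be either $W$ itself or its extension by the Easton product forcing $2^\eta=F(\eta)$ for all regular $\eta$, where $F$ is any nondecreasing class function of $W$ from regular cardinals to regular cardinals with $F(\eta)>\eta$. Then in $N$, for all infinite cardinals $\nu$ and $\lambda$ and all $2\leq r<\omega$,
\[\nu\to_{hc}(\nu)^r_\lambda\quad\text{if and only if}\quad\cf(\nu)>\beth_{r-1}(\lambda).\]
For $r=2$ these conditions are also equivalent to $\nu\to_{hc,<4}(\nu)^2_\lambda$.
\end{theorem}

The bound on the diameter is optimal: we show in ZFC that $\beth_\omega^+\not\to_{hc,<3}(\beth_\omega^+)^2_{\aleph_0}$. Our large cardinal hypothesis is much stronger than that of \cite{BHS}, but by item (1) the conclusion entails that $\square(\nu)$ fails in $W$ for every regular $\nu\geq\aleph_2$.

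\section{Main results}

Throughout, $\lambda$ and $\nu$ are infinite cardinals. We begin with two negative relations, both provable in ZFC.

For an ordinal $\gamma$ and $1\leq k<\omega$, the \emph{shift graph} $\Sh_k(\gamma)$ has vertex set $[\gamma]^k$, and its edges connect $\{\beta_0,\dots,\beta_{k-1}\}$ to $\{\beta_1,\dots,\beta_k\}$ for $\beta_0<\dots<\beta_k$. It has no triangles if $k\geq 2$. We use the following classical computation.

\begin{lemma}[Erd\H{o}s and Hajnal \cite{EH}]\label{shift}
For infinite $\sigma$, the chromatic number of $\Sh_k(\gamma)$ is at most $\sigma$ if and only if $|\gamma|\leq\beth_{k-1}(\sigma)$.
\end{lemma}

\begin{proposition}\label{necessary}
If $\cf(\nu)\leq\beth_{r-1}(\lambda)$ then $\nu\not\to_{hc}(\nu)^r_\lambda$.
\end{proposition}

\begin{proof}
Let $\pi:\nu\to\cf(\nu)$ be nondecreasing and unbounded, and let $f$ be a proper coloring of $\Sh_r(\cf(\nu))$ by $\lambda$ colors. Put $c(e)=f(\pi[e])$ if $\pi$ is injective on $e$, and $c(e)=0$ otherwise.

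Let $(X,E)$ be highly connected, with $X\in[\nu]^\nu$. Given an end $z$ and $\gamma\in(\max z,\nu)$, let $S=(X\cap\gamma)\setminus z$. By (i) some other end is disjoint from $S$, so by (ii) $z$ is an end of an edge disjoint from $S$. That edge is $z\cup\{\beta\}$ for some $\beta\geq\gamma$. Pass to its upper end and repeat. We obtain $\beta_0<\dots<\beta_r$, with distinct images under $\pi$, such that $\{\beta_0,\dots,\beta_{r-1}\}$ and $\{\beta_1,\dots,\beta_r\}$ are both in $E$. These edges have different colors.
\end{proof}

The second obstruction concerns only the lengths of paths. Recall that a \emph{J\'onsson algebra} is an algebra with countably many finitary operations and no proper subalgebra of the same cardinality.

\begin{proposition}\label{twoedges}
Let $\mu=\beth_\omega(\lambda)$. If there is a J\'onsson algebra on $\mu^+$ then $\mu^+\not\to_{hc,<3}(\mu^+)^2_\lambda$.
\end{proposition}

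\begin{proof}
Let $\mu_n=\beth_{n+1}(\lambda)$. Fix such an algebra, and fix surjections $e_\gamma:\mu\to\gamma+1$ for $\gamma<\mu^+$. Let $A^\beta_n$ be the closure of $\{\beta\}$ under the operations of the algebra and the maps $\gamma\mapsto e_\gamma(\xi)$ for $\xi<\mu_n$. Then
\[|A^\beta_n|\leq\mu_n,\qquad \beta\subseteq\bigcup_{n<\omega}A^\beta_n,\qquad\text{and}\qquad \alpha\in A^\beta_n\Rightarrow A^\alpha_n\subseteq A^\beta_n.\]

Let $\Sigma_n=\Sh_{n+2}(\beth_{2n+2}(\lambda)^+)$. By Lemma \ref{shift}, $\Sigma_n$ is not the union of $\mu_n$ independent sets, while its subgraphs of size at most $\mu_n$ are $\lambda$-colorable. List its independent sets as $\langle Z^n_\xi:\xi<\mu\rangle$. By recursion on $\beta<\mu^+$, choose a vertex $s_n(\beta)$ of $\Sigma_n$ such that
\begin{enumerate}
\item $s_n(\beta)\notin Z^n_\xi$ for all $\xi\in A^\beta_n\cap\mu$, and
\item $s_n(\beta)$ is not adjacent to $s_n(\alpha)$ for any $\alpha\in A^\beta_n\cap\beta$.
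\end{enumerate}
This is possible: neighborhoods in $\Sigma_n$ are independent, so we need avoid only $\mu_n$ independent sets. Let $f^\beta_n:s_n[A^\beta_n]\to\lambda$ be a proper coloring. For $\alpha<\beta$ define
\[c(\alpha,\beta)=\big(n,f^\beta_n(s_n(\alpha))\big)\in\omega\times\lambda,\quad\text{where $n$ is least with }\alpha\in A^\beta_n.\]

Suppose that $X$ witnesses the relation in the color $(n,i)$. Take $\alpha<\alpha'$ in $X$ and delete all other vertices below $\alpha'$. Then either $c(\alpha,\alpha')=(n,i)$, or $c(\alpha,\beta)=c(\alpha',\beta)=(n,i)$ for some $\beta\in X$ above $\alpha'$. In either case $s_n(\alpha)$ and $s_n(\alpha')$ are not adjacent, by (2) or by the choice of $f^\beta_n$ respectively. Hence $s_n[X]=Z^n_\xi$ for some $\xi<\mu$.

In either case, too, $A^\alpha_n\cup A^{\alpha'}_n\subseteq A^\beta_n$ for some $\beta\in X$. Thus $\bigcup_{\beta\in X}A^\beta_n$ is a directed union of subalgebras. It includes $X$, so it is all of $\mu^+$. In particular $\xi\in A^\beta_n$ for some $\beta\in X$. By (1), $s_n(\beta)\notin s_n[X]$, which is absurd.
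\end{proof}

There is a J\'onsson algebra on $\mu^+$ whenever $2^\mu=\mu^+$ \cite{EH2}, and Shelah \cite{Sh} proved in ZFC that there is one on $\beth_\omega^+$. Hence:

\begin{corollary}\label{zfc}
$\beth_\omega^+\not\to_{hc,<3}(\beth_\omega^+)^2_{\aleph_0}$. Under GCH, $\lambda^{+\omega+1}\not\to_{hc,<3}(\lambda^{+\omega+1})^2_\lambda$ for every $\lambda$.
\end{corollary}

We turn to positive relations. The threshold $\beth_{r-1}(\lambda)$ will enter through the following quasi-orders. Their finite counterparts govern the Ramsey numbers of monotone paths, in Moshkovitz and Shapira's treatment \cite{MS} of the Erd\H{o}s--Szekeres theorem.

Write $\lambda_t=\beth_t(\lambda)$ and fix an ordinal $\Omega>0$. Let $\bA_0$ be the set of functions from $\lambda$ to $\Omega$, ordered pointwise. Let $\bA_{t+1}$ consist of the nonempty subsets of $\bA_t$ of size at most $\lambda_{t+1}$, with $b\leq b'$ if for each $x'\in b'$ there is an $x\in b$ with $x\leq x'$.

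\begin{lemma}\label{coinitial}
Every nonempty $Y\subseteq\bA_t$ has a coinitial subset belonging to $\bA_{t+1}$.
\end{lemma}

\begin{proof}
Call a sequence \emph{bad} if $x_\alpha\not\leq x_\beta$ whenever $\alpha<\beta$. A counterexample $Y$ would contain a bad sequence of length $\lambda_{t+1}^+$, so we show by induction that $\bA_t$ has none.

For $t=0$, color each pair $\alpha<\beta$ by some $i<\lambda$ with $x_\alpha(i)>x_\beta(i)$. Then ($*$) yields an infinite descending sequence of ordinals. Next suppose that $\langle b_\alpha:\alpha<\lambda_{t+2}^+\rangle$ is bad in $\bA_{t+1}$, and write $b_\alpha=\{x_{\alpha,\xi}:\xi<\lambda_{t+1}\}$. Color $\alpha<\beta$ by some $\xi$ such that no element of $b_\alpha$ is $\leq x_{\beta,\xi}$. By ($*$) some set $H$ of size $\lambda_{t+1}^+$ is homogeneous in a color $\xi$, and $\langle x_{\alpha,\xi}:\alpha\in H\rangle$ is bad in $\bA_t$.
\end{proof}

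We now describe the model $W$, a standard iteration of L\'evy collapses. For the forcing background see \cite{Cu} and \cite[Chapter 15]{Je}. A poset is \emph{$\kappa$-directed closed} if its directed subsets of size less than $\kappa$ have lower bounds.

Assume that $V$ has a proper class of supercompact cardinals. Let $\theta_0=\aleph_1$, and let $\theta_{\alpha+1}$ be the least supercompact cardinal above $\theta_\alpha$. For limit $\alpha$ let $\theta_\alpha$ be the least regular cardinal $\geq\sup_{\beta<\alpha}\theta_\beta$. Force with $\Col(\theta_\alpha,{<}\theta_{\alpha+1})$ at stage $\alpha$, taking direct limits where this supremum is regular and inverse limits elsewhere. Let $W=V[G]$ be the resulting model of ZFC.

The first $\alpha$ stages have a dense subset of size at most $\theta_\alpha$; at singular suprema this uses Solovay's theorem that SCH holds above a supercompact cardinal. The first $\alpha+1$ stages are $\theta_{\alpha+1}$-c.c., and the remainder is $\theta_{\alpha+1}$-directed closed. For limit $\alpha$ the cardinal $\theta_\alpha$ stays regular, since a shorter cofinal sequence would have to be added by the first $\beta+1$ stages for some $\beta<\alpha$. So the $\theta_\alpha$ are exactly the uncountable regular cardinals of $W$. If $\tau^+=\theta_\alpha$ in $W$, then all subsets of $\tau$ lie in $V[G_\alpha]$, and stage $\alpha$ leaves only $\theta_\alpha$ of them. Thus $W$ satisfies GCH.

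\begin{lemma}\label{embedding}
In $W$, let $\theta$ be regular and uncountable, let $\bR$ be $\theta^+$-directed closed, and let $\chi>|\bR|+\theta^+$ be regular. There is a function $j_0\in W$ with the following property. In every extension $W[K]$ by $\bR$, some $\theta$-directed closed poset adds an elementary embedding $j:H(\chi)^{W[K]}\to M$ such that
\begin{enumerate}
\item $M$ is transitive and closed under sequences of length less than $\theta$,
\item $j$ has critical point $\kappa=(\theta^+)^W$, and $j(\kappa)>\chi$, and
\item $j\res\chi=j_0\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $\theta=\theta_\alpha$, so that $\kappa=\theta_{\alpha+1}$ is supercompact in $V_0=V[G_\alpha]$. Let $g$ be the generic added at stage $\alpha$. Choose a successor $\beta>\alpha$ with $\theta_\beta>\chi$ and $\bR\in V[G_\beta]$. By Easton's lemma, $V[G_\beta][K]$ and $W[K]$ have the same $\chi$-sequences of ordinals. Write $V[G_\beta][K]=V_0[g][K']$, where $K'$ is generic for a $\kappa$-directed closed $\bS\in V_0[g]$, namely the stages in $(\alpha,\beta)$ followed by a name for $\bR$. In $V_0$ take a $\chi'$-supercompactness embedding $j:V_0\to M_0$ with critical point $\kappa$, for $\chi'$ much larger than $\chi$ and the rank of $\bS$. Let $j_0=j\res\chi$; this does not depend on $K$.

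Let $\mathbb C=\Col(\theta,[\kappa,j(\kappa)))$. By the absorption theorem for L\'evy collapses \cite[\S 14]{Cu}, the posets $\bS\times\mathbb C$ and $\mathbb C$ are equivalent in $M_0[g]$. So after adding a $\mathbb C$-generic $h$ we have $M_0[g][K'][h]=M_0[g\times h']$, with $g\times h'$ generic for $j(\Col(\theta,{<}\kappa))$. Hence $j$ lifts to $j:V_0[g]\to M_0[g\times h']$.

In the latter model $j[K']$ is a directed subset of $j(\bS)$ of size less than $j(\kappa)$. Force with $j(\bS)$ below a lower bound of $j[K']$, lift $j$ to $V_0[g][K']$, and restrict it to $H(\chi)$. Every sequence of ordinals of length less than $\theta$ in $W[K][h]$ lies in $V_0$, hence in $M_0$. Therefore $j(\bS)$ is $\theta$-directed closed in $W[K][h]$, the two-step forcing is $\theta$-directed closed in $W[K]$, and (1) holds.
\end{proof}

Fix $N$ as in Theorem \ref{main}. Let $\bE$ be the Easton product leading from $W$ to $N$, trivial if $N=W$. It preserves cofinalities. For singular $\sigma$, the value of $2^\sigma$ in an Easton extension is the least cardinal $\geq 2^{<\sigma}$ of cofinality greater than $\sigma$ \cite{Ea}. This is either a value of $F$ or a successor cardinal. Hence \emph{$2^\sigma$ is regular in $N$ for every infinite $\sigma$}.

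An \emph{$N$-ultrafilter} on a set is an ultrafilter, perhaps outside $N$, on its power set in $N$. Its completeness refers to sequences lying in $N$. We use the same terms for extensions of $N$.

\begin{lemma}\label{extension}
Let $\sigma$ be an infinite cardinal.
\begin{enumerate}
\item A poset which is $\sigma^+$-directed closed in $W$ adds no $\sigma$-sequences of ordinals to $N$.
\item Let $\theta\geq(2^\sigma)^N$ be regular, let $\bR$ be $\theta^+$-directed closed in $W$, and let $\nu$ be given. There is a $\bQ$, $\sigma^+$-directed closed in $W$, such that whenever $K\times H$ is $\bR\times\bQ$-generic over $N$, each $\theta^+$-complete proper filter on $\nu$ in $N[K]$ extends to a $\theta^+$-complete $N[K]$-ultrafilter in $N[K][H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the poset $\bP$. For regular $\eta\leq\sigma$, the poset $\bE_{\leq\eta}$ is $\eta^+$-c.c.\ and $\bE_{>\eta}\times\bP$ is $\eta^+$-directed closed. By Easton's lemma, $\bP$ adds no $\eta$-sequences to $N$. If $\sigma$ is singular, then a $\sigma$-sequence is determined by $\cf(\sigma)$ many proper initial segments. These lie in $N$, and hence so does the sequence of them.

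(2) Let $\zeta>\theta+(2^{|\bR|+\nu})^N$ be regular. Factor $\bE_{\leq\zeta}$ as $\bE_0\times\bE_1\times\bE_2$, using the coordinates in $[\omega,\sigma]$, $(\sigma,\theta]$ and $(\theta,\zeta]$ respectively. Let $L_0\times L_1\times L_2$ be its generic. By Easton's lemma, all subsets of $\nu$ in $N[K]$, all $\theta$-sequences of them, and all filters on $\nu$ lie in $N'=W[K\times L_2][L_0\times L_1]$.

Apply Lemma \ref{embedding} to $\bR\times\bE_2$ and a large $\chi$. This gives $j_0\in W$ and a poset $\bQ'\in W[K\times L_2]$ adding an embedding $j$ into some $M$. By GCH in $W$ we have $\bE_0\in H(\theta^+)$, so $j$ fixes $\bE_0$ and its elements. Conditions in $\bE_1$ have size less than $\theta$. Hence $j(\bE_1)$ is the Easton product, as computed in $W$, which adds $j_0(F(\eta))$ Cohen subsets to each regular $\eta\in(\sigma,\theta]$. Moreover, $j$ maps $\bE_1$ isomorphically onto the factor using the indices in the range of $j_0$. Let $\bE'\in W$ be the complementary factor, which is $\sigma^+$-directed closed. After forcing with $\bQ'\times\bE'$ we can lift $j$ to an embedding $j:H(\chi)^{N'}\to M'$.

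Let $\mathcal F$ be a filter as in the statement. Since $j[\zeta]\in M'$, the set $j[\mathcal F]$ belongs to $M'$ and has size less than $j(\theta^+)$ there. So there is a $\delta\in\bigcap j[\mathcal F]$, and $\{A\subseteq\nu:\delta\in j(A)\}$ is the required ultrafilter.

It remains to replace $\bQ'$ by a poset of $W$. For this use Laver's term forcing \cite[\S 22]{Cu}. Let $\mathbb T$ consist of the $\bR\times\bE_2$-names for elements of $\bQ'$, with $\tau\leq\tau'$ if this is forced by every condition. Then $\mathbb T$ is $\theta$-directed closed in $W$, and evaluation by $K\times L_2$ projects it onto $\bQ'$. Take $\bQ=\mathbb T\times\bE'$.
\end{proof}

The next proposition is the heart of the paper. Its starting point is the notion of a frequent pair of positive sets from \cite{HSZ}.

\begin{proposition}\label{sufficient}
In $N$, if $\cf(\nu)>\beth_{r-1}(\lambda)$ then $\nu\to_{hc}(\nu)^r_\lambda$.
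\end{proposition}

\begin{proof}
Let $d=r-1$, compute $\lambda_t=\beth_t(\lambda)$ in $N$, and fix $c:[\nu]^r\to\lambda$ in $N$. All forcing is over $N$. There are three steps. We first attach generic ultrafilters to short intervals of natural numbers, so that each interval of length $r$ receives a color. We then find a condition forcing all of these colors to agree. Finally we read off the hypergraph from that condition.

\medskip
\noindent\emph{Step 1: the ultrafilters.} We will choose posets $\bQ_1,\dots,\bQ_d$, with $\bQ_k$ being $\lambda_{d-k}^+$-directed closed in $W$. For an interval $I\subseteq\omega$, let $\bP_I$ be the full product having one factor $\bQ_{|J|}$ for each interval $J\subseteq I$ with $1\leq|J|\leq d$. Translation identifies the posets $\bP_I$ for intervals of equal length. Whenever we define a name for one interval, we use its translates for the others. We write $s\res J$ for the restriction of a condition $s$ to $\bP_J$.

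For finite nonempty $I$, let $I^-=I\setminus\{\max I\}$ and $I^+=I\setminus\{\min I\}$. For a set $A$ of $k$-tuples and an $N$-ultrafilter $U$ on $\nu^{k-1}$, let
\[A_\alpha=\{y:\alpha\cat y\in A\}\qquad\text{and}\qquad A[U]=\{\alpha<\nu:A_\alpha\in U\}.\]
Let $U_\varnothing$ be the ultrafilter on the one-point set $\nu^0$. Together with $\bQ_k$ we choose, for $|I|=k$, a $\bP_I$-name for an object $U_I$ such that:
\begin{enumerate}
\item[(a)] $U_I$ is a $\lambda_{d-k+1}^+$-complete $N$-ultrafilter on $\nu^k$, and if $k=1$ it contains no set of size less than $\nu$ in $N$;
\item[(b)] forgetting the last coordinate projects $U_I$ to $U_{I^-}$, and forgetting the first projects it to $U_{I^+}$;
\item[(c)] $A[U_{I^+}]\neq\varnothing$ for all $A\in U_I$.
\end{enumerate}

For $k=1$, the filter $\{A\subseteq\nu:|\nu\setminus A|<\nu\}$ is $\lambda_d^+$-complete, as $\cf(\nu)>\lambda_d$. Apply Lemma \ref{extension}(2) with $\sigma=\lambda_{d-1}$, $\theta=\lambda_d$ and $\bR$ trivial.

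Suppose that the construction has reached $k\leq d$, and let $|I|=k+1$. Let $\bR$ be the product of the factors indexed by proper subintervals of $I$, and let $K$ be $\bR$-generic. In $N[K]$ let $\mathcal F_I$ be the filter on $\nu$ generated by
\[\{A[U_{I^-\cap I^+}]:A\in U_{I^-}\}.\]
The poset $\bR$ is $\lambda_{d-k}^+$-directed closed in $W$. By Lemma \ref{extension}(1), every $\lambda_{d-k}$-sequence from $U_{I^-}$ in $N[K]$ therefore lies in $N$. So by (a) and (c), $\mathcal F_I$ is a $\lambda_{d-k}^+$-complete proper filter in $N[K]$.

If $k<d$, apply Lemma \ref{extension}(2) with $\sigma=\lambda_{d-k-1}$ and $\theta=\lambda_{d-k}$. This gives $\bQ_{k+1}$, and in the extension by $\bP_I=\bR\times\bQ_{k+1}$ a $\lambda_{d-k}^+$-complete $N[K]$-ultrafilter $\mathcal D\supseteq\mathcal F_I$. Put
\[U_I=\{A\in\mathcal P(\nu^{k+1})\cap N:A[U_{I^+}]\in\mathcal D\}.\]
Then (a), (c) and the second half of (b) are immediate. For the first half of (b), if $A\in U_{I^-}$ then $(A\times\nu)[U_{I^+}]=A[U_{I^-\cap I^+}]\in\mathcal F_I$. This completes the construction. Note that $\mathcal F_I$ has been defined for $|I|=r$ as well, and is then $\lambda^+$-complete.

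In $N$, call $T\subseteq\nu^k$ \emph{branching} if for all $y\in T$ and $t<k$ there are $\nu$ many $\beta$ such that $(y\res t)\cat\beta$ is an initial segment of a member of $T$. Unions of branching sets are branching, so each $A\subseteq\nu^k$ has a largest branching subset $A^\circ$.

\begin{claim}\label{branching}
If $A\in U_I$ then $A^\circ\in U_I$.
\end{claim}

\begin{proof}
Since $(A\setminus A^\circ)^\circ=\varnothing$, it suffices to show that $A^\circ\neq\varnothing$ for all $A\in U_I$. We use induction on $|I|$, the case $I=\varnothing$ being trivial. The set $B=\{\alpha:(A_\alpha)^\circ\neq\varnothing\}$ lies in $N$ and includes $A[U_{I^+}]$. If $|B|<\nu$ in $N$, then $A'=\{y\in A:y(0)\notin B\}$ is in $U_I$ by (a) and (b). But $A'[U_{I^+}]=\varnothing$, contrary to (c). So $|B|=\nu$, and $\{\alpha\cat y:\alpha\in B,\ y\in(A_\alpha)^\circ\}$ is branching.
\end{proof}

In particular $U_I$ concentrates on increasing tuples, as every nonempty branching set contains one.

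For a nonempty finite sequence $x$ from $\nu$ and $i<\lambda$, let $\Gamma_i(x)$ be the set of $y\in\nu^d$ such that $x\cat y$ is increasing and any $r$ consecutive terms of it have color $i$. Let $|I|=r$. For each $\alpha<\nu$ there is exactly one $i$ with $\Gamma_i(\alpha)\in U_{I^+}$. Since $\mathcal F_I$ is $\lambda^+$-complete, there is a least $i$ such that $\{\alpha:\Gamma_i(\alpha)\in U_{I^+}\}$ meets every member of $\mathcal F_I$. Call it $i_I$. From the definition of $\mathcal F_I$ and (b) we get:
\[\tag{$\dagger$}\begin{gathered}\text{for each $A\in U_{I^-}$ there is an $\alpha<\nu$ such that}\\ \{y\in\Gamma_{i_I}(\alpha):\text{the lower end of }\alpha\cat y\text{ is in }A\}\in U_{I^+}.\end{gathered}\]

\medskip
\noindent\emph{Step 2: a single color.} In the next claim $\Omega$ is arbitrary, and the quasi-orders $\bA_t$ are those of $N$.

\begin{claim}\label{compare}
Let $1\leq k\leq d$. Let $a_{[0,k)}$ be a $\bP_{[0,k)}$-name for an element of $\bA_{d-k}$, and let $a_{[1,k+1)}$ be its translate. Then some condition in $\bP_{[0,k+1)}$ forces $a_{[0,k)}\leq a_{[1,k+1)}$.
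\end{claim}

\begin{proof}
If $k=1$, take a condition in $\bQ_1$ deciding the name, and use it at both coordinates $\{0\}$ and $\{1\}$.

Let $k>1$ and assume the claim for $k-1$. In the extension by $\bP_{[1,k)}$, let $Y_{[1,k)}$ be the set of all $x\in\bA_{d-k}$ such that some condition in the remaining factors of $\bP_{[0,k)}$ forces $a_{[0,k)}=x$. These remaining factors are the ones whose index contains $0$. By Lemma \ref{extension}(1), $\bP_{[1,k)}$ adds no $\lambda_{d-k+1}$-sequences. It therefore changes neither $\lambda_t$ nor $\bA_t$ for $t\leq d-k+1$. Applying Lemma \ref{coinitial} in the extension, we obtain a name $b_{[1,k)}$ for a coinitial subset of $Y_{[1,k)}$ belonging to $\bA_{d-k+1}$.

By the induction hypothesis, some condition in $\bP_{[1,k+1)}$ forces $b_{[1,k)}\leq b_{[2,k+1)}$. Work in a generic extension below it. There $a_{[1,k+1)}\in Y_{[2,k+1)}$, so there are $x'\in b_{[2,k+1)}$ and $x\in b_{[1,k)}$ with
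\[x\leq x'\leq a_{[1,k+1)}.\]
We have not yet forced with any factor whose index contains $0$. As $x\in Y_{[1,k)}$, a condition in those factors forces $a_{[0,k)}=x$.
\end{proof}

\begin{claim}\label{path}
There are $i<\lambda$ and $p\in\bP_\omega$ such that $p$ forces $i_{[n,n+r)}=i$ for all $n<\omega$.
\end{claim}

\begin{proof}
For $q,q'\in\bP_{[0,d)}$ write $q\rhd_i q'$ if there is an $s\in\bP_{[0,r)}$ such that
\[s\Vdash i_{[0,r)}=i,\qquad s\res[0,d)\leq q,\qquad\text{and}\qquad s\res[1,r)\text{ is the translate of }q'.\]
Suppose that there is an infinite sequence $q_0\rhd_i q_1\rhd_i\cdots$. Translate a witness for its $n$th step to a condition $s_n\in\bP_{[n,n+r)}$. Then $s_{n+1}$ is below $s_n$ on their common coordinates. So $p(J)=s_{\min J}(J)$ defines a condition below every $s_n$, as desired.

If there is no such sequence for any $i$, we have rank functions $\rho_i:\bP_{[0,d)}\to\Omega$, for some ordinal $\Omega$, such that $q\rhd_i q'$ implies $\rho_i(q)>\rho_i(q')$. Let $a_{[0,d)}$ name the function
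\[i\mapsto\min\{\rho_i(q):q\text{ is in the generic filter}\}.\]
By Lemma \ref{extension}(1) this function lies in $N$, hence in $\bA_0$.

Let $H$ be any $\bP_{[0,r)}$-generic filter and let $i=i_{[0,r)}$. Choose $q\in H\res[0,d)$ with $\rho_i(q)=a_{[0,d)}(i)$, and choose $s\in H$ below $q$ forcing $i_{[0,r)}=i$. If $q'$ is the translate of $s\res[1,r)$, then $q\rhd_i q'$. Hence
\[a_{[0,d)}(i)=\rho_i(q)>\rho_i(q')\geq a_{[1,r)}(i).\]
As $H$ was arbitrary, this contradicts Claim \ref{compare} for $k=d$.
\end{proof}

\medskip
\noindent\emph{Step 3: the hypergraph.} Fix $i$ and $p$ as in Claim \ref{path}, write $\Gamma$ for $\Gamma_i$, and work in $N$. Call $A\subseteq\nu^d$ \emph{$n$-large} if $p$ forces $A\in U_{[n,n+d)}$, and \emph{$n$-positive} if some extension of $p$ does. We have two facts.
\begin{enumerate}
\item[(I)] If $A$ is $n$-positive, then for some $\alpha$ the set of $y\in\Gamma(\alpha)$ such that the lower end of $\alpha\cat y$ is in $A$ is $(n+1)$-positive.
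\item[(II)] If $A$ is $n$-positive and $B$ is $(n+d)$-positive, then $\Gamma(x)\cap B$ is $(n+d)$-positive for some $x\in A$.
\end{enumerate}
Fact (I) is immediate from ($\dagger$). For (II), the intervals $[n,n+d)$ and $[n+d,n+2d)$ are disjoint. So in a single generic extension below $p$ we have both $A\in U_{[n,n+d)}$ and $B\in U_{[n+d,n+2d)}$. Starting with $A^0=A$, apply ($\dagger$) $d$ times to find ordinals $\alpha_t$ such that
\[A^{t+1}=\{y\in\Gamma(\alpha_t):\text{the lower end of }\alpha_t\cat y\text{ is in }A^t\}\in U_{[n+t+1,n+t+1+d)}.\]
Let $x=(\alpha_0,\dots,\alpha_{d-1})$ and $y\in A^d$. By downward induction on $t\leq d$, the $d$ consecutive terms of $x\cat y$ beginning at position $t$ form a member of $A^t$. Hence $x\in A$ and $A^d\subseteq\Gamma(x)$, which proves (II).

Let $X$ be the set of $\alpha$ such that $\Gamma(\alpha)$ is $n$-positive for some $n$. By (I), the set of tuples with first term outside $X$ is not $n$-positive for any $n$. By (b), then, $p$ forces $X\in U_{\{n\}}$ for all $n$. So $|X|=\nu$, and $X^d$ is $n$-large for all $n$. By (II), the set
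\[X_n=\{x\in X^d:\Gamma(x)\text{ is $(n+d)$-positive}\}\]
is $n$-large as well. For $x\in X^1\cup X^d$ put $T_n(x)=(\Gamma(x)\cap X_n)^\circ$. By Claim \ref{branching},
\[\tag{$\ddagger$}\text{if $B\cap\Gamma(x)$ is $n$-positive, then so is $B\cap T_n(x)$.}\]
Let $Z$ be the set of all blocks of $d$ consecutive terms of sequences $x\cat y$, where $x\in X^1\cup X^d$ and $y\in T_n(x)$ for some $n$. Note that every $X_n$ is included in $Z$. Let $E$ consist of those $e\in[X]^r$ of color $i$ whose two ends are in $Z$.

We verify that $(X,E)$ is highly connected. Let $|S|<\nu$. The set $X_n'$ of members of $X_n$ disjoint from $S$ is $n$-large. If $\alpha\in X\setminus S$, then by ($\ddagger$) there is a $y\in T_n(\alpha)\cap X_n'$ for some $n$, and $\alpha\cat y\in E$. This proves (i).

For (ii), write $z\sim z'$ if $z$ and $z'$ are linked as in Definition \ref{def}. Let $z\in Z$ be disjoint from $S$. Then $z$ is a final segment of some $x$ followed by an initial segment of some $y\in T_n(x)$. Since $T_n(x)$ is branching, we may rechoose the remaining terms of $y$ outside $S$. Moving along $x\cat y$ then shows that $z\sim y\in X_n'$. It thus suffices to link all members of $\bigcup_n X_n'$.

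Let $x,x'\in X_n'$ and choose $x''\in T_{n+d}(x')\cap X_{n+d}'$. The sets
\[A=T_{n+d}(x)\cap X_{n+d}'\qquad\text{and}\qquad B=T_{n+2d}(x'')\cap X_{n+2d}'\]
are $(n+d)$-positive and $(n+2d)$-positive respectively. By (II) and ($\ddagger$) there are $y\in A$ and $z\in B\cap T_{n+2d}(y)$. Then $x\sim y\sim z\sim x''\sim x'$. So each $X_n'$ lies in a single class. Finally, (I) gives an edge of color $i$ with lower end in $X_n'$ and upper end in $X_{n+1}'$. It belongs to $E$ and is disjoint from $S$, so all of these classes coincide.
\end{proof}

For graphs one can say more. The argument for item (1) below is that of \cite{HSZ}, with distributivity in place of closure. Item (2) extends Li's diagonal argument \cite{Li} from finite sets to sets of size less than $\theta$.

\begin{proposition}\label{graphs}\hfill
\begin{enumerate}
\item In $N$, if $\cf(\nu)>2^\lambda$ then $\nu\to_{hc,<4}(\nu)^2_\lambda$.
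\item In $W$, let $\theta>\lambda$ be regular, let $\nu=\theta^+$, and let $c:[\nu]^2\to\lambda$. Then there are $i<\lambda$ and $X\subseteq\nu$ such that every $a\in[X]^{<\theta}$ has stationarily many common neighbors in $X$ in the color $i$. In particular, $\nu\to_{hc,<3}(\nu)^2_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), fix $c$ and let $\bQ=\bQ_1$ and $U=U_{\{0\}}$ be as in Step 1, with $d=1$. For (2), let $N=W$, let $\bQ$ and $j$ be given by Lemma \ref{embedding} with $\bR$ trivial and $\chi$ large, and let $U=\{A\subseteq\nu:\nu\in j(A)\}$. This too is a legitimate choice of $\bQ_1$ and $U_{\{0\}}$ in Step 1. In both cases any $\lambda$ dense open subsets of $\bQ$ have dense intersection, provided that in (1) we pass to the Boolean completion.

Write $p\to_i q$ if $(p,q)$ forces $i_{[0,2)}=i$. Call $A$ \emph{$p$-positive} if some extension of $p$ forces $A\in U$. By ($\dagger$), if $p\to_i q$ and $B$ is $q$-positive, then every $p$-positive set contains an $\alpha$ such that $\Gamma_i(\alpha)\cap B$ is $q$-positive. That is,
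\[\tag{$**$}p\Vdash\{\alpha:\Gamma_i(\alpha)\cap B\text{ is $q$-positive}\}\in U.\]

For each $i$, consider those $s\in\bQ$ such that either no pair $p\to_i q$ lies below $s$, or such pairs lie below every extension of $s$. They form a dense open set. Take $s_0$ in all of these sets. Some pair below $s_0$ decides $i_{[0,2)}$, so for some $i$ the second alternative holds. Recursively choose $p_\xi,s_{\xi+1}\leq s_\xi$ with $p_\xi\to_i s_{\xi+1}$. Do this for $\xi<\omega$ in case (1), and for $\xi<\theta$ in case (2), taking lower bounds at limits. Then $p_\xi\to_i p_\eta$ whenever $\xi<\eta$. Write $\Gamma$ for $\Gamma_i$.

(1) Let $X_m$ be the set of $\alpha$ such that $\Gamma(\alpha)$ is $p_n$-positive for all $n>m$, and let $X=\bigcup_m X_m$. By ($**$) and completeness, $p_m\Vdash X_m\in U$. Let $|S|<\nu$ and $\alpha,\alpha'\in X\setminus S$. For large $n$, the set $A=(\Gamma(\alpha)\cap X_n)\setminus S$ is $p_n$-positive and $B=(\Gamma(\alpha')\cap X_{n+1})\setminus S$ is $p_{n+1}$-positive. By ($**$) there are $\beta\in A$ and $\beta'\in B\cap\Gamma(\beta)$. Then $\alpha,\beta,\beta',\alpha'$ is a walk of color $i$ in $X\setminus S$.

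(2) For $\eta<\theta$ and $a\in[\nu]^{<\theta}$ define $q_\eta(a)\leq p_\eta$ by recursion on the order type of $a$. Let $q_\eta(\varnothing)=p_\eta$. At limit order types take a lower bound of the conditions attached to proper initial segments. If $a\subseteq\alpha$, let $q_\eta(a\cup\{\alpha\})$ extend $q_\eta(a)$ and, if possible, force $\Gamma(\alpha)\in U$. Put
\begin{align*}
A(\eta,a)&=\{\alpha:\Gamma(\alpha)\text{ is $q_\eta(a)$-positive}\},\\
X_\xi&=\{\alpha:\alpha\in A(\eta,a)\text{ for all $\eta\in(\xi,\theta)$ and all }a\in[\alpha]^{<\theta}\}.
\end{align*}
By ($**$), $p_\xi$ forces $\nu\in j(A(\eta,a))$ for all $\eta>\xi$ and all $a$. Each $a\in[\nu]^{<\theta}$ of the target model lies in $W$ and is fixed by $j$. Hence $p_\xi$ forces $\nu\in j(X_\xi)$, that is, $X_\xi\in U$.

Let $X=\bigcup_{\xi<\theta}X_\xi$. Given $a\in[X]^{<\theta}$, take $\eta<\theta$ with $a\subseteq\bigcup_{\xi<\eta}X_\xi$. Each $\alpha\in a$ belongs to $A(\eta,a\cap\alpha)$. So $q_\eta(a)$ forces $X_\eta\cap\bigcap_{\alpha\in a}\Gamma(\alpha)$ into $U$. This set is stationary, since $U$ contains every club of $W$.
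\end{proof}

Item (2) cannot be extended to sets $a$ of size $\theta$. One could then build a homogeneous set of size $\theta^+$, contrary to Sierpi\'nski's $2^\theta\not\to(\theta^+)^2_2$.

Propositions \ref{necessary}, \ref{sufficient} and \ref{graphs}(1) together prove Theorem \ref{main}. We record some instances. The first is the relation of the main theorem of \cite{BHS}, now for all pairs of cardinals at once. The last follows from Proposition \ref{graphs} and Corollary \ref{zfc}.

\begin{corollary}
The following hold in $W$.
\begin{enumerate}
\item $2^\mu\to_{hc}(2^\mu)^2_\lambda$ for all infinite $\lambda<\mu$, regular or singular.
\item $\aleph_r\to_{hc}(\aleph_r)^r_{\aleph_0}$ and $\aleph_{\omega+1}\to_{hc}(\aleph_{\omega+1})^r_{\aleph_n}$ for all $2\leq r<\omega$ and $n<\omega$.
\item For each $\lambda$, the least regular $\nu$ at which $\nu\to_{hc,<4}(\nu)^2_\lambda$ holds and $\nu\to_{hc,<3}(\nu)^2_\lambda$ fails is $\lambda^{+\omega+1}$.
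\end{enumerate}
\end{corollary}

The opening question of \cite{BHS} asks which of the relations $\nu\to_{\kappa\text{-}c}(\mu)^2_\lambda$ hold. For infinite parameters it has a complete answer in $W$.

\begin{corollary}
Let $\lambda$ and $\kappa\leq\mu\leq\nu$ be infinite cardinals. Provably in ZFC, $\nu\to_{\kappa\text{-}c}(\mu)^2_\lambda$ fails in each of the following cases:
\begin{enumerate}
\item $\nu\leq\lambda^+$;
\item $\mu=\nu$ and $\cf(\nu)\leq\lambda$;
\item $\kappa=\mu=\nu$ and $\cf(\nu)=\lambda^+$.
\end{enumerate}
In $W$ it holds in every other case.
\end{corollary}

\begin{proof}
In case (1) the complete graph on $\nu$ is a union of $\lambda$ forests \cite{EK}. In case (2), split $\nu$ into $\cf(\nu)$ bounded intervals and color each pair by the interval containing its maximum. Case (3) falls under Proposition \ref{necessary}.

Now work in $W$ and assume that none of these applies. If $\mu<\nu$, apply Theorem \ref{main} at $\nu'=\max\{\mu^+,\lambda^{++}\}\leq\nu$. In the resulting graph any two nonadjacent vertices are connected by $\mu$ internally disjoint paths. Closing a set of size $\mu$ under a choice of such paths gives a $\mu$-connected subgraph of size $\mu$. If $\mu=\nu$ and $\cf(\nu)>\lambda^+$, the theorem applies directly.

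There remains the case $\kappa<\mu=\nu$ and $\cf(\nu)=\lambda^+<\nu$. Fix $c$ and a regular $\theta$ with $\kappa+2^{\lambda^+}<\theta<\nu$. Partition the ordinals $\beta\in\nu\setminus\theta$ according to the function $c(\cdot,\beta)\res\theta$. There are fewer than $\nu$ classes, so we may choose classes $Y_\xi$ for $\xi<\lambda^+$, not necessarily distinct, whose sizes converge to $\nu$. As $2^{\lambda^+}<\theta$, there is an $A\in[\theta]^\theta$ such that $c$ has a constant value $i_\xi$ on each $A\times Y_\xi$. One value occurs for unboundedly many $\xi$. This gives a monochromatic complete bipartite graph with sides of sizes $\theta$ and $\nu$, which is $\kappa$-connected.
\end{proof}

\section{Main questions}

The assumption that $F$ takes regular values allowed us to use $\theta=2^\sigma$ in Lemma \ref{extension}. Without it, our argument does not reach the successor of a singular power.

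\begin{question}
Does Theorem \ref{main} hold for every Easton function $F$?
\end{question}

Definition \ref{def} asks that two of the $r$ faces of each edge stay linked after a deletion. It is natural to ask this of all of them.

\begin{question}
Does Theorem \ref{main} remain true if every $(r-1)$-element subset of an edge counts as one of its ends?
\end{question}

Corollary \ref{zfc} and Proposition \ref{graphs} leave the optimal diameter undetermined at inaccessible cardinals and at many successors of singular cardinals. They also leave the following open; a positive answer would require that $\aleph_\omega$ not be a strong limit.

\begin{question}
Is $\aleph_{\omega+1}\to_{hc,<3}(\aleph_{\omega+1})^2_{\aleph_0}$ consistent?
\end{question}

Lastly, $\aleph_2\to_{hc}(\aleph_2)^2_{\aleph_0}$ is equiconsistent with a weakly compact cardinal \cite{LH,Li}. Our proof of its analogue for triples uses generic embeddings with critical points $\aleph_2$ and $\aleph_3$.

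\begin{question}
What is the consistency strength of $\aleph_3\to_{hc}(\aleph_3)^3_{\aleph_0}$?
\end{question}

\end{document}
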